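\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A characterization of representing sets of Cauchy kernels in Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 30H10; Secondary 30E10, 42C15, 46B15}

\begin{abstract}
We determine all countable subsets of the disc whose Cauchy kernels, suitably enumerated, form a representing system for $H^p$, $1\le p<\infty$. The answer does not depend on $p$. There are two obstructions, and every bad set is a union of one of each kind: a set on which a nonzero bounded analytic function is summable, and a union of Blaschke sets lying in Carleson boxes of finite total entropy. We also show that a non-tangential limit set of positive measure makes every enumeration representing, and that full measure is necessary for unconditional representations. This answers questions of Baranov and Batenev.
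\end{abstract}

\maketitle

\section{Introduction}

Let $H^p$ be the Hardy space of the unit disc $\DD$, let $m$ be normalized Lebesgue measure on $\TT$, and let $k_\la(z)=(1-\bar\la z)^{-1}$. A sequence $(\la_n)$ of distinct points of $\DD$ is \emph{representing} for $H^p$ if each $f\in H^p$ is the sum of a norm convergent series
\[
 f=\sum_{n\ge1}c_nk_{\la_n}.
\]
Fricain--Khoi--Lef\`evre \cite{FKL} asked whether such sequences exist. Speransky--Terekhin \cite{ST} constructed them for $p=2$, and Baranov--Batenev \cite{BB} for $1\le p<\infty$. The latter authors considered a complete description unlikely even for $H^2$ \cite[Section~6]{BB}.

Two recent papers give descriptions for $1<p<\infty$ once a coefficient space is prescribed. Batenev \cite[Theorem~1.4]{Ba} treats the spaces $\ell^1(\ell^p_{n_k})$. Haak \cite[Theorem~3.4]{Ha} introduces a shadow coefficient space, and proves that its synthesis operator is onto exactly when the set $E_\La$ of non-tangential limit points of $\La=\{\la_n\}$ has full measure. Both conditions force $\La$ to accumulate at every point of $\TT$. Batenev also shows that dense subsets of small discs are representing, and asks whether a representing set without accumulation points in $\DD$ can stay away from an arc \cite[Section~3.1]{Ba}; compare \cite[Question~2]{BB}.

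\medskip

Here no coefficient space is prescribed. Our main result, Theorem~\ref{thm:main}, says that a countable set $\La$ has \emph{no} representing enumeration if and only if
\[
 \La=\La_0\cup\La_1\cup\La_2\cup\cdots,
\]
where $\sum_{\la\in\La_0}|g(\la)|<\infty$ for some nonzero $g\in H^\infty$, and the sets $\La_j$, $j\ge1$, have Blaschke sums at most $1$ and lie in Carleson boxes over arcs $I_j$ with $\sum|I_j|\log(e/|I_j|)<\infty$. This holds for all $1\le p<\infty$. Representing sets can thus be much smaller than non-tangential density suggests. For instance, the points $1-(\log n)^{-a}$ have a representing enumeration exactly when $0<a<1$. Theorem~\ref{thm:fixed} shows in addition that $m(E_\La)>0$ suffices in \emph{every} enumeration, also for $p=1$, and that Haak's condition $m(E_\La)=1$ is exactly the condition for unconditional representations. For a prescribed enumeration with $m(E_\La)=0$ we obtain a dual criterion, but not a geometric one.

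\medskip

That dual criterion is the starting point (Section~\ref{sec:FA}): for $p>1$, a sequence fails to be representing precisely when there is a convergent sequence of analytic functions, of bounded variation and with nonzero limit, whose $n$-th term vanishes at $\la_n$. Section~\ref{sec:main} constructs such functions from a decomposition as above. The converse needs two kinds of enumerations, random ones (Section~\ref{sec:random}) and explicit ones (Section~\ref{sec:explicit}). The explicit ones sweep repeatedly through selected Carleson boxes. The idea of repeating a quadrature to keep partial sums small comes from \cite{BB}. The entropy condition and the doubly exponential scales are modelled on the work of Korenblum \cite{Ko} and Roberts \cite{Ro} on Bergman-type spaces.

\medskip

We write $d(z)=1-|z|$, $\sigma(Y)=\sum_{\la\in Y}d(\la)$, and $\langle f,g\rangle=\int f\bar g\,dm$. The pseudo-hyperbolic distance is $\rho$, the Poisson integral is $P$, and $B_Z$ is the Blaschke product with zero set $Z$, in the usual normalization. For an arc $I$ of measure $|I|$ put
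\[
 S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\},\qquad h(I)=|I|\log(e/|I|).
\]
Note that $h(I)$ increases with $|I|$. There is an absolute constant $c_1>0$ with
\begin{equation}\label{eq:c1}
 P[\one_I]\ge c_1\quad\text{on }S(I).
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line.

\section{Functional analytic preparations}\label{sec:FA}

\begin{definition}
A \emph{vanishing path} in $H^q$ for $(\la_n)$ is a sequence $F_n\in H^q$ with
\[
 F_n(\la_n)=0,\qquad \sum_n\|F_{n+1}-F_n\|_q<\infty,\qquad G:=\lim_nF_n\ne0.
\]
\end{definition}

If $S_n=\sum_{i=M}^nc_ik_{\la_i}$, summation by parts gives, for every vanishing path,
\begin{equation}\label{eq:abel}
 \langle S_N,F_N\rangle=\sum_{n=M}^{N-1}\langle S_n,F_{n+1}-F_n\rangle .
\end{equation}
The next lemma applies the usual duality between surjections and embeddings, which also underlies \cite{ST,Ha}, to the space of \emph{all} convergent expansions.

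\begin{lemma}[Duality principle]\label{lem:dual}
Let $1\le p<\infty$ and $1/p+1/q=1$.
\begin{enumerate}
\item[(a)] If $(\la_n)$ has a vanishing path in $H^q$, it is not representing for $H^p$.
\item[(b)] If $(\la_n)$ is not representing for $H^p$, it has a vanishing path in $H^q$ when $p>1$, and in $H^2$ when $p=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the Banach space of sequences $c$ whose partial sums $S_Nc=\sum_{n\le N}c_nk_{\la_n}$ converge in $H^p$, with norm $\sup_N\|S_Nc\|_p$. Let $S_\infty c$ be the limit.

(a) Suppose $S_\infty$ is onto. By the open mapping theorem and \eqref{eq:abel}, every vanishing path satisfies
\[
 |\langle f,G\rangle|\le C\|f\|_p\sum_n\|F_{n+1}-F_n\|_q,\qquad f\in H^p.
\]
Let $B$ be the Blaschke product with zeros $\la_1,\dots,\la_N$. Apply this to the path $(BF_{\max(n,N+1)})_n$ and to $f=Bz^j$. We get $|\langle z^j,G\rangle|\le C\sum_{n>N}\|F_{n+1}-F_n\|_q$ for all $j$ and $N$. Hence $G=0$, a contradiction.

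(b) If $S_\infty$ is not onto, its adjoint is not bounded below. So there is $\ell\in(H^p)'$ with $\|\ell\|=1$ and $\|\ell\circ S_\infty\|<1/2$. The map $c\mapsto(S_Nc)_N$ embeds $\mathcal Y$ isometrically in the space of convergent $H^p$-valued sequences, whose dual is $\ell^1(\NN\cup\{\infty\};(H^p)')$. By Hahn--Banach,
\[
 \ell(S_\infty c)=\sum_{1\le N\le\infty}u_N(S_Nc),\qquad \sum_{1\le N\le\infty}\|u_N\|<\tfrac12 .
\]
Taking for $c$ the $n$-th unit vector, we see that $\ell_n=\ell-\sum_{n\le N\le\infty}u_N$ annihilates $k_{\la_n}$. The sequence $(\ell_n)$ has bounded variation and tends to $\ell-u_\infty\ne0$. For $p>1$, represent $\ell_n$ by $F_n\in H^q$. For $p=1$, restrict $\ell_n$ to the dense subspace $H^2$ first.
\end{proof}

In particular, a sequence with no vanishing path in any $H^q$, $1<q<\infty$, is representing for all $H^p$, $1\le p<\infty$.

\begin{lemma}\label{lem:holder}
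If $(\la_n)$ has a vanishing path in $H^q$, $1<q<\infty$, then it has one for which
\begin{equation}\label{eq:holder}
 \|F_n\|_\infty\le1,\qquad\|F_n-F_{n'}\|_\infty\le|s_n-s_{n'}|^\alpha,
\end{equation}
where $\alpha=1-1/q$ and $0\le s_1\le s_2\le\dots\le1$. This path converges uniformly.
\end{lemma}

\begin{proof}
Choose $a_n>0$ with $\sum a_n=1$ and $\|F_{n+1}-F_n\|_q\le Ca_n$, and put $s_n=\sum_{i<n}a_i$. Then
\[
 \Psi=|F_1|+\Bigl(\sum_na_n^{1-q}|F_{n+1}-F_n|^q\Bigr)^{1/q}\in L^q(\TT).
\]
By H\"older's inequality, $|F_n-F_{n'}|\le\Psi|s_n-s_{n'}|^\alpha$ and $|F_n|\le\Psi$ a.e. Multiply the path by the outer function with modulus $1/(1+\Psi)$.
\end{proof}

\section{Representing sets in Hardy spaces}\label{sec:main}

From now on $\La\subset\DD$ is a countably infinite set.

\subsection{Non-tangential limit sets}
Fix an aperture $\beta>1$. Let $U_r$ be the set of $\zeta\in\TT$ such that $|\zeta-\la|<\beta d(\la)$ for some $\la\in\La$ with $|\la|>r$, and let $E_\La=\bigcap_{r<1}U_r$.

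\begin{theorem}\label{thm:fixed}\leavevmode
\begin{enumerate}
\item[(a)] If $m(E_\La)>0$, then every enumeration of $\La$ is representing for every $H^p$, $1\le p<\infty$.
\item[(b)] Let $1<p<\infty$. Every $f\in H^p$ has an unconditionally convergent expansion in $(k_\la)_{\la\in\La}$ if and only if $m(E_\La)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The limit $G$ of a path as in Lemma~\ref{lem:holder} satisfies $|G(\la_n)|\le\|G-F_n\|_\infty\to0$. Its boundary values then vanish a.e.\ on $E_\La$, so $G=0$. Hence no vanishing path exists.

(b) That $m(E_\La)=1$ is sufficient is Haak's theorem \cite[Theorem~3.4]{Ha}. For necessity we use an argument of Brown--Shields--Zeller \cite{BSZ}. Evaluating an unconditional expansion of $f$ at $0$ gives $\sum|c_\la|<\infty$. Thus $|\langle f,g\rangle|\le C_f\sup_\La|g|$ for $g\in H^\infty$, and uniform boundedness yields $\|g\|_q\le C\sup_\La|g|$. Suppose $m(U_r)<1$ for some $r$. Let $O$ be outer with modulus $\exp(-\one_{U_r})$. Then $\sup_\La|zO|<1$, while $\|(zO)^N\|_q^q\ge1-m(U_r)$ for all $N$. This is a contradiction.
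\end{proof}

By (a), the sets $\{r_ke^{2\pi ij/n_k}\}$ with $r_k\to1$ and $\inf n_k(1-r_k)>0$ are representing for $H^1$. This is the $H^1$ part of \cite[Question~3]{BB}. They stay representing if we keep only the points in a given sector, which answers Batenev's question.

\subsection{The criterion}

\begin{definition}\label{def:negl}
The set $\La$ is \emph{negligible} if there are a nonzero $g\in H^\infty$, at most countably many arcs $I_j$ (repetitions allowed), and sets $\La_j\subset\La\cap S(I_j)$ such that
\[
 \sum_jh(I_j)<\infty,\qquad\sigma(\La_j)\le1,\qquad\sum_{\la\in\La\setminus\bigcup_j\La_j}|g(\la)|<\infty .
\]
\end{definition}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] For some $p\in[1,\infty)$, some enumeration of $\La$ is representing for $H^p$.
\item[(b)] Some enumeration of $\La$ is representing for all $H^p$, $1\le p<\infty$.
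\item[(c)] $\La$ is not negligible.
\end{enumerate}
\end{theorem}

Clearly (b) implies (a). That (c) implies (b) is proved in Sections~\ref{sec:random} and~\ref{sec:explicit}.

\begin{proof}[Proof that (a) implies (c)]
Let $\La$ be negligible and let $(\la_n)$ be any enumeration. By Lemma~\ref{lem:dual}(a) it suffices to find a vanishing path in $H^\infty$.

Let $O_j$ be outer, with $O_j(0)>0$ and with modulus $|I_j|^4$ on $3I_j$ and $1$ elsewhere. Since $\sum h(I_j)<\infty$, the series $\sum|1-O_j|$ converges locally uniformly, and $O=\prod O_j\ne0$. By \eqref{eq:c1}, $|O^N|\le|I_j|^4$ on $S(I_j)$ if $N\ge1/c_1$. At most $|I_j|^{-3}$ points of $\La_j$ have $d(\la)>|I_j|^3$. Replacing $g$ by $gO^N$, we may remove these points from $\La_j$. So assume $d\le|I_j|^3$ on $\La_j$.

For each $j$, cut $\NN$ into consecutive runs, ending a run as soon as the points of $\La_j$ enumerated in it have Blaschke sum at least $|I_j|^3$. There are at most $2|I_j|^{-3}$ runs, and each has Blaschke sum at most $2|I_j|^3$. Let $B_{j,n}$ be the Blaschke product of the points of $\La_j$ in the run containing $n$, and put
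\[
 \psi_{j,n}=O_j\bigl(1-(1-B_{j,n})^2\bigr)=O_jB_{j,n}(2-B_{j,n}).
\]
Since $|1-B_{\{\la\}}(\zeta)|\le2d(\la)/|1-\bar\la\zeta|$, we have $|1-B_{j,n}|\le C|I_j|^2$ on $\TT\setminus3I_j$. On $3I_j$ we have $|O_j|=|I_j|^4$. Therefore
\[
 \|\psi_{j,n}-O_j\|_\infty\le C|I_j|^4,\qquad\sum_n\|\psi_{j,n+1}-\psi_{j,n}\|_\infty\le C|I_j| .
\]
It follows that the products $\prod_j\psi_{j,n}$ converge locally uniformly, and form a bounded sequence of bounded variation in $H^\infty$. Its limit is nonzero, because for each $j$ the factor $\psi_{j,n}$ is eventually a fixed nonzero function.

Put $g_n=g$ if $\la_n\in\bigcup\La_j$, and $g_n=g-g(\la_n)$ otherwise. Then $(g_n)$ has bounded variation and tends to $g$. So $F_n=g_n\prod_j\psi_{j,n}$ is a vanishing path.
\end{proof}

\subsection{Two examples}

\begin{example}
Let $\la_n=1-(\log n)^{-a}$, $n\ge3$. For $a\ge1$ this set is negligible: take $g(z)=\exp(-2/(1-z))$. Let $0<a<1$ and $0<\|g\|_\infty\le1$. By Phragm\'en--Lindel\"of, there is $C$ such that $|g(1-x)|\ge e^{-C/x}$ for arbitrarily small $x>0$. Put $y=xe^{-C/x}/2$. Since $|g'|\le1/d$, we have $|g|\ge e^{-C/x}/2$ on $[1-x-y,1-x]$. This interval contains at least $y\exp((2x)^{-1/a})-1$ points $\la_n$. Hence $\sum d(\la_n)|g(\la_n)|=\infty$, and Proposition~\ref{prop:thick} below gives a representing enumeration.
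\end{example}

\begin{example}
The boxes cannot be omitted from Definition~\ref{def:negl}. Take half-open arcs $I_j$ of measure $2^{-j}$. Let $\La_j$ consist of the solutions of $z^N=r^N$ in $S(I_j)$, where $r=1-j2^j/N$ and $N=N_j$ is a large power of two. Then $\sigma(\La_j)=j$, and $|B_{\La_j}'|\ge Nr^{N-1}\ge1$ on $\La_j$. The union $\La$ is negligible, since $\sum jh(I_j)<\infty$. If $g\in H^\infty$ is summable on $\La$, the residue theorem for $g/(zB_{\La_j})$ gives $|g(0)|\le C|B_{\La_j}(0)|\le Ce^{-j}$. So $g(0)=0$. Repeating this with $g/z$, $g/z^2,\dots$ gives $g=0$.
\end{example}

\section{Random enumerations}\label{sec:random}

Sets satisfying the hypothesis below are called \emph{thick}; see \cite{NPT,ET}. The rearrangement estimate in the proof goes back to Chobanyan \cite{Ch}.

\begin{proposition}\label{prop:thick}
Suppose that $\sum_{\la\in\La}d(\la)|g(\la)|=\infty$ for every nonzero $g\in H^\infty$. Then some enumeration of $\La$ is representing for all $H^p$, $1\le p<\infty$.
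\end{proposition}

\begin{proof}
Let $p\ge2$ and let $\La'\subset\La$ be cofinite. Consider the convex balanced set $K$ of finite sums $\sum_{\La'}c_\la k_\la$ with $\|(\sum|c_\la k_\la|^2)^{1/2}\|_p\le1$. We claim that $K$ is dense in $H^p$.

Otherwise there is a nonzero $g\in H^q$ with $|\langle x,g\rangle|\le1$ on $K$. By Hahn--Banach there is $(\psi_\la)\in L^q(\TT;\ell^2)$ with $\overline{g(\la)}=\int k_\la\overline{\psi_\la}\,dm$ for $\la\in\La'$. Put $W=1+(\sum|\psi_\la|^2)^{1/2}\in L^1$. By Cauchy--Schwarz,
\[
 |g(\la)|^2\le\frac{P[W](\la)}{1-|\la|^2}\int\frac{|\psi_\la|^2}W\,dm,
 \qquad\text{so}\qquad\sum_{\La'}\frac{d(\la)|g(\la)|^2}{P[W](\la)}\le\int W\,dm .
\]
Let $O$ be outer with modulus $e^{-W}(1+|g|)^{-2}$. Then $g^2O\in H^\infty$ and $|O|\le e^{-P[W]}\le1/P[W]$. This contradicts the hypothesis, and the claim follows.

Given $x=\sum x_\la\in K$, where $x_\la=c_\la k_\la$, take independent uniform variables $t_\la\in[0,1]$ and independent signs $\eps_\la$. Symmetrization and the inequalities of L\'evy and Khintchine give
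\[
 \EE\sup_t\Bigl\|\sum_{t_\la\le t}x_\la-tx\Bigr\|_p
 \le2\,\EE\sup_t\Bigl\|\sum_{t_\la\le t}\eps_\la x_\la\Bigr\|_p
 \le4\,\EE\Bigl\|\sum\eps_\la x_\la\Bigr\|_p\le C_p .
\]
So in some order all partial sums of $x$ have norm at most $\|x\|_p+C_p$.

We can now choose disjoint finite ordered blocks in $\La$, indexed by the integers $p\ge2$, $j\ge0$, $\nu\ge1$. The block $(p,j,\nu)$ carries a sum $x$ with $\|x-z^j\|_p\le1/\nu$ whose partial sums have norm at most $2+C_p$. List the blocks one after another, and insert the unused points between blocks.

Suppose this enumeration has a vanishing path in some $H^q$, $q>1$. Decreasing $q$, we may assume that its conjugate $p$ is an integer. Apply \eqref{eq:abel} to the block $(p,j,\nu)$ and let $\nu\to\infty$. We get $\langle z^j,G\rangle=0$ for all $j$, which is impossible. Lemma~\ref{lem:dual}(b) finishes the proof.
\end{proof}

\section{Explicit enumerations}\label{sec:explicit}

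We identify $\TT$ with $[0,1)$ by $\theta\mapsto e^{2\pi i\theta}$. Dyadic arcs and intervals are half-open.

\subsection{Reduction to finite sets}
A \emph{cover} of a finite set $Y\subset\DD$ consists of a function $g$ with $\|g\|_\infty\le1$, a list of dyadic arcs $I_j$, and sets $\La_j\subset S(I_j)$ with $\sigma(\La_j)\le1$, such that
\[
 |g(\la)|\le d(\la)\qquad\text{for }\la\in Y\setminus\textstyle\bigcup_j\La_j .
\]
Its \emph{cost} is $\log(1/|g(0)|)+\sum h(I_j)$. Let $\kappa(Y)$ be the infimum of the costs. Then $\kappa$ is finite, monotone and subadditive. Exponentiating a harmonic function shows that
\begin{equation}\label{eq:harm}
 \kappa(Y)\le H(0)\quad\text{if $H\ge0$ is harmonic and $H\ge\log(1/d)$ on $Y$.}
\end{equation}

\begin{proposition}\label{prop:finite}
Every nonempty finite set $Y\subset\DD$ has an ordering $\mu_1,\dots,\mu_N$ with the following property. If $0<\alpha\le1$, and $F_1,\dots,F_N\in H^\infty$ satisfy $F_n(\mu_n)=0$ and \eqref{eq:holder} for some $0\le s_1\le\dots\le s_N\le1$, then
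\[
 \min_n\max_{|z|\le1/2}|F_n(z)|\le Ce^{-c\kappa(Y)},
\]
where $c,C$ depend only on $\alpha$.
\end{proposition}

\begin{proof}[Proof that (c) implies (b) in Theorem~\ref{thm:main}]
By Proposition~\ref{prop:thick} we may assume that $\sum d(\la)|g_0(\la)|<\infty$ for some nonzero $g_0\in H^\infty$.

Suppose that $\kappa$ is bounded on the finite subsets of $\La$. Exhaust $\La$ by finite sets with covers of cost at most $C$. In each cover, label the sets $\La_j$ by their arc $I$ and the number of its occurrence, which is at most $C/h(I)$. Give each point the label of a set containing it, if there is one. A point lies in only finitely many dyadic boxes, so it has finitely many possible labels. Along a subsequence, the label of every point (or its absence) stabilizes, and the functions converge locally uniformly to some $g$ with $g(0)\ne0$. The limiting label classes satisfy the first two conditions of Definition~\ref{def:negl}. At the unlabelled points $|g|\le d$, so $gg_0$ is summable there. Thus $\La$ is negligible, contrary to (c).

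Hence $\kappa$ is unbounded, and by subadditivity there are disjoint finite sets $Y_\nu\subset\La$ with $\kappa(Y_\nu)\to\infty$. List them one after another, each ordered as in Proposition~\ref{prop:finite}, and insert the unused points between them. The limit of any path satisfying \eqref{eq:holder} then vanishes for $|z|\le1/2$, hence identically. Lemmas~\ref{lem:holder} and~\ref{lem:dual}(b) give (b).
\end{proof}

The rest of this section proves Proposition~\ref{prop:finite}.

\subsection{Admissible sets}
The top halves $T(I)=\{z\in S(I):d(z)>|I|/2\}$ of the dyadic boxes partition $\DD$. Consider the following condition on a finite set $Z$:
\begin{equation}\label{eq:A1}
 \prod_{\mu\in Z\cap T(I),\ \mu\ne\la}\rho(\la,\mu)\ge\frac{|I|}2
 \qquad\text{for all dyadic $I$ and }\la\in Z\cap T(I).
\end{equation}
The $\rho$-diameters of the sets $T(I)$ are bounded away from $1$. So \eqref{eq:A1} implies $\sigma(Z\cap T(I))\le C_0h(I)$ with an absolute constant $C_0$. Put $A=C_0+32$. Call $Z$ \emph{admissible} if it satisfies \eqref{eq:A1} and
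\begin{equation}\label{eq:A2}
 \sigma(Z\cap S(I))\le Ah(I)\qquad\text{for all dyadic }I.
\end{equation}

\begin{lemma}\label{lem:fekete}
Every finite set $Y$ contains an admissible set $Z$ with the following property. There are disjoint dyadic arcs $J_i$, whose boxes meet $Z$, such that
\[
 \sum_ih(J_i)\le\frac{\sigma(Z)}{32}
 \qquad\text{and}\qquad|B_Z|\le d\ \text{ on }Y\setminus\bigcup_iS(J_i).
\]
\end{lemma}

\begin{proof}
For each $I$ choose a weighted Fekete set $Z_I\subset Y\cap T(I)$, that is, a subset $X$ maximizing
\[
 (2/|I|)^{\#X}\prod_{\{\la,\mu\}\subset X,\ \la\ne\mu}\rho(\la,\mu).
\]
Removing a point does not increase this quantity, so $Z_I$ satisfies \eqref{eq:A1}. Adding a point does not increase it either, so $|B_{Z_I}|\le|I|/2<d$ on $Y\cap T(I)$.

Let $Z$ be a maximal union of sets $Z_I$ that satisfies \eqref{eq:A2}. If $Z_I\not\subset Z$, then some dyadic $J\supset I$ has $\sigma(Z\cap S(J))>Ah(J)-C_0h(I)\ge32h(J)$. Take for $J_i$ the maximal dyadic arcs with $\sigma(Z\cap S(J))\ge32h(J)$.
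\end{proof}

\subsection{Selection of boxes}
For $k\ge1$ put
\[
 \delta_k=2^{-16^k},\qquad\ell_k=\delta_k^4,\qquad L_k=\log(e/\ell_k).
\]
Then $\delta_{k+1}=\delta_k^{16}$, $15L_k\le L_{k+1}\le16L_k$ and $L_k\le5\log(1/\delta_k)$. Let $\mathcal D_k$ be the family of dyadic arcs of length $\ell_k$.

Fix $Y$. We select families $\mathcal S_k\subset\mathcal D_k$ by downward induction, starting with $\mathcal S_k=\emptyset$ when $\ell_k<\min_Yd$. Write
\[
 E_j=\bigcup_{I\in\mathcal S_j}I,\qquad H_k=\sum_{j\ge k}L_jP[\one_{E_j}].
\]
For $I\in\mathcal D_k$, let $Y_I$ be the set of those $\la\in Y\cap S(I)$ which lie in no box $S(I')$ with $I'\in\mathcal S_j$, $j>k$, and which satisfy
\begin{equation}\label{eq:H}
 H_{k+1}(\la)<\log(1/d(\la)).
\end{equation}
We put $I$ in $\mathcal S_k$ if $Y_I$ contains $1/\delta_k$ disjoint admissible sets, each with Blaschke sum at least $h(I)$. In that case we fix such sets $Z_{I,\nu}$, $0\le\nu<1/\delta_k$, and call their elements \emph{chosen points of class $k$}. All the sets $Z_{I,\nu}$ are pairwise disjoint. Put
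\[
 w=H_1(0)=\sum_kL_k\,m(E_k)=\sum_k\sum_{I\in\mathcal S_k}h(I).
\]

\begin{lemma}\label{lem:cost}
$\kappa(Y)\le C(1+w)$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $C_1=4A+6+1/c_1$. We show by downward induction on $k$ that
\begin{equation}\label{eq:unsel}
 \kappa(Y_I)\le C_1h(I),\qquad I\in\mathcal D_k\setminus\mathcal S_k .
\end{equation}
This is trivial for large $k$. Assume it for all indices greater than $k$.

Let $I\in\mathcal D_k$ be arbitrary and let $J\subset I$ be dyadic. Let $j>k$ be the least index with $\ell_j<|J|$, so that $L_j\le16\log(e/|J|)$. By \eqref{eq:c1} and \eqref{eq:harm}, the points of $Y\cap S(J)$ with $d>\ell_j$ cost at most $L_j|J|/c_1$. Every other point of $Y_I\cap S(J)$ lies in $Y_{I'}$ for some $I'\in\mathcal D_j\setminus\mathcal S_j$ with $I'\subset J$. Hence
\begin{equation}\label{eq:descent}
 \kappa(Y_I\cap S(J))\le16(1/c_1+C_1)\,h(J).
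\end{equation}

Now let $I\notin\mathcal S_k$. Remove from $Y_I$ a maximal family of disjoint admissible sets with Blaschke sums at least $h(I)$. It has fewer than $1/\delta_k$ members, so the removed points have Blaschke sum at most $Ah(I)/\delta_k\le A$. They split into at most $2A+1$ sets with Blaschke sum at most $1$, and so cost at most $(2A+1)h(I)$.

Apply Lemma~\ref{lem:fekete} to the rest of $Y_I$. By maximality $\sigma(Z)<h(I)$. Therefore $J_i\subset I$ and $\log(1/|B_Z(0)|)\le2h(I)$. With \eqref{eq:descent} we obtain
\[
 \kappa(Y_I)\le(2A+3)h(I)+\tfrac{16}{32}(1/c_1+C_1)h(I)=C_1h(I).
\]
This proves \eqref{eq:unsel}. Taking $J=I$ in \eqref{eq:descent} gives $\kappa(Y_I)\le Ch(I)$ for all $I\in\mathcal D_k$.

By \eqref{eq:harm}, the points of $Y$ with $d>\ell_1$ cost at most $L_1$, and those with $H_1\ge\log(1/d)$ cost at most $w$. Any other point belongs to $Y_I$, where $I$ is the smallest selected arc whose box contains it, or $I\in\mathcal D_1$ if there is no such arc. Summing the costs proves the lemma.
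\end{proof}

\subsection{The ordering}
To a chosen point $\la=re^{2\pi i\theta}\in Z_{I,\nu}$ of class $k$, where $0\le\theta<1$, assign the \emph{time}
\[
 t(\la)=\delta_k(\nu+\theta)\in[0,1).
\]
Fix $n_0$ with $\ell_{n_0}<\min_Yd$. Increase the times slightly so that they become distinct, none of them leaving its dyadic interval of length $\delta_{n_0}$. Order the chosen points by time, and put the other points of $Y$ at the end.

Call the dyadic subintervals of $[0,1)$ of length $\delta_k$ \emph{$k$-intervals}. For $k\ge2$, let $Z_k(t)$ be the set of chosen points of class at most $k$, with $d\le\ell_{k-1}$, whose times lie in the same $k$-interval as $t$. Put
\[
 \phi_{k,t}(z)=\sum_{\la\in Z_k(t)}\min\Bigl(\log\frac1{\rho(z,\la)},L_k\Bigr),
\]
and let $\phi^-_{k,t}$ be the part of this sum coming from classes less than $k$. Let $r_k=1-\ell_k$ and $D_k=\{|z|<r_k\}$. We record three properties.

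\smallskip\noindent(P1) \emph{For a dyadic arc $Q$, the points of $Z_k(t)\cap S(Q)$ that come from selected arcs $I\supset Q$ all lie in a single set $Z_{I,\nu}$.} Indeed, only the smallest such arc can contribute, by the definition of $Y_I$, and $t$ determines $\nu$.

\smallskip\noindent(P2) \emph{We have $\sigma(Z_k(t))\le2AL_k$, and $\phi_{k,t}\le ML_k$ on $\overline{D_{k+1}}$, where $M$ is absolute.} Indeed, a selected arc $I$ contributes at most $Ah(I)$ to the Blaschke sum, and $\sum_{j\le k}L_j\le2L_k$. This gives the first bound. Together with (P1) it gives
\[
 \sigma(Z_k(t)\cap S(Q))\le2AL_k|Q|+Ah(Q)\le2AL_{k+1}|Q|\qquad\text{if }|Q|\ge\ell_{k+1}.
\]
Also $Z_k(t)$ satisfies \eqref{eq:A1}, by (P1). So Lemma~\ref{lem:app} applies with $\ell=\ell_{k+1}$.

\smallskip\noindent(P3) \emph{On $r_kE_k$ we have $\phi_{k,t}\ge\phi^-_{k,t}+c_2L_k$, where $c_2>0$ is absolute.} Indeed, for each $I\in\mathcal S_k$ the set $Z_k(t)$ contains a whole set $Z_{I,\nu}$. At $z\in r_kI$, each of its points contributes at least $(1-\rho(z,\la)^2)/2\ge c\,d(\la)/\ell_k$, and $\sigma(Z_{I,\nu})\ge\ell_kL_k$.

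\subsection{Proof of Proposition~\ref{prop:finite}}
If there are no chosen points, then $w=0$ and Lemma~\ref{lem:cost} suffices. Otherwise put $\Phi_t=F_n$ and $s(t)=s_n$, where $\mu_n$ is the last chosen point with time at most $t$ (and $n=1$ if there is none). Then $\Phi_{t(\la)}(\la)=0$ for each chosen $\la$.

Call a $k$-interval \emph{bad} if $s$ oscillates on it by more than $\delta_k^{1/2}$, and \emph{good} otherwise. There are at most $\delta_k^{-1/2}$ bad $k$-intervals, and
\begin{equation}\label{eq:good}
 \|\Phi_t-\Phi_{t'}\|_\infty\le\delta_k^{\alpha/2}\qquad\text{if $t,t'$ lie in one good $k$-interval.}
\end{equation}
Let $G_k$ be the set of times that lie in no bad $j$-interval with $j\ge k$. Then $G_k\subset G_{k+1}$. Every good $k$-interval meets $G_k$, because $\sum_{j>k}\delta_j^{1/2}<\delta_k$.

Let $v_j$ be the bounded harmonic function in $D_j$ with boundary values $L_j\one_{r_jE_j}$, and put $V_k=\sum_{j\ge k}v_j$ on $\overline{D_k}$. These boundary values have finitely many discontinuities, which do not affect the maximum principle and which we ignore. By \eqref{eq:c1}, $V_k\le H_k/c_1$.

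Choose $\eps\in(0,1)$, depending only on $\alpha$, such that with $\gamma=c_2\eps/8$,
\begin{equation}\label{eq:eps}
 (\eps M+32\gamma/c_1)L_k\le\tfrac\alpha8\log(1/\delta_k)\qquad\text{for all }k.
\end{equation}
Put $\eta_k=\sum_{j\ge k}\delta_j^{\alpha/10}$. Let $k_0\ge2$ be large, depending only on $\alpha$; in particular $\eta_{k_0}\le1$ and $3\gamma L_{k_0}\ge2$. We claim that for $k\ge k_0$ and $t\in G_k$,
\begin{equation}\label{eq:claim}
 u:=\log|\Phi_t|+\gamma V_{k+1}+\eps\phi_{k,t}\le\eta_k\qquad\text{on }\overline{D_k}.
\end{equation}
This implies the proposition. Indeed, take $k=k_0$ and $t\in G_{k_0}$. For $|z|\le1/2$, Harnack's inequality gives $V_{k_0+1}(z)\ge c(w-2L_{k_0})$. Hence $|\Phi_t(z)|\le Ce^{-cw}$, and Lemma~\ref{lem:cost} applies.

For large $k$ we have $V_{k+1}=\phi_{k,t}=0$, and \eqref{eq:claim} is trivial. Assume \eqref{eq:claim} for all indices $j>k$. By (P3), for $j>k$ and $t\in G_j$,
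\begin{equation}\label{eq:circle}
 \log|\Phi_t|+\gamma V_j+7\gamma L_j\one_{r_jE_j}+\eps\phi^-_{j,t}\le\eta_j\qquad\text{on }\partial D_j .
\end{equation}

\medskip\noindent\emph{Step 1: differences.}
Let $t,t'\in G_{k+1}$ and $\|\Phi_t-\Phi_{t'}\|_\infty\le e^{-a}$ with $a>0$. We show by downward induction on $j>k$ that
\begin{equation}\label{eq:diff}
 \log|\Phi_t-\Phi_{t'}|+\gamma V_j\le-a+\sum_{i\ge j,\ 4\gamma L_i\le a}\gamma L_i\qquad\text{on }\overline{D_j}.
\end{equation}
This is clear when $V_j=0$. By the maximum principle it suffices to check it on $\partial D_j$. If $4\gamma L_j\le a$, it follows from the case $j+1$, since $v_j\le L_j$. If $4\gamma L_j>a$, the case $j+1$ gives it off $r_jE_j$, where $v_j=0$. On $r_jE_j$, by \eqref{eq:circle}, the left side is at most
\[
 \log2+1-7\gamma L_j\le-4\gamma L_j<-a .
\]
This proves \eqref{eq:diff}. The sum in \eqref{eq:diff} is at most $a/2$. With \eqref{eq:good} we conclude that, if $t,t'\in G_{k+1}$ lie in one good $k$-interval, then
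\begin{equation}\label{eq:diff2}
 |\Phi_t-\Phi_{t'}|\,e^{\gamma V_{k+1}}\le\delta_k^{\alpha/4}\qquad\text{on }\overline{D_{k+1}}.
\end{equation}

\medskip\noindent\emph{Step 2: the circle $\partial D_{k+1}$.}
Fix $t\in G_k$ and let $J$ be its $k$-interval. For a dyadic arc $Q$ of length $\delta_{k+1}$, let $Z_Q$ be the set of points of $Z_k(t)$ with $d\le\ell_k$ and argument in $Q$. Suppose $Z_Q\ne\emptyset$. Apply (P1) to the arc of $\mathcal D_k$ containing $Q$. It shows that $Z_Q$ lies in one set $Z_{I,\nu}$, of some class $j\le k$. So the times of its points lie in the $(k+1)$-interval $J_Q\subset J$ that contains $\delta_j(\nu+Q)$.

A given $(k+1)$-interval occurs as $J_Q$ for at most $\sum_{j\le k}1/\delta_j\le2/\delta_k$ arcs $Q$. Let $X\subset\TT$ be the union of the arcs $Q$ for which $J_Q$ is bad, together with all points within $\delta_{k+1}^{3/2}$ of an endpoint of any $Q$. Then
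\[
 m(X)\le\delta_{k+1}^{-1/2}\cdot\frac2{\delta_k}\cdot\delta_{k+1}+2\delta_{k+1}^{1/2}\le4\delta_k^7 .
\]
By \eqref{eq:circle} with $j=k+1$ and by (P2),
\begin{equation}\label{eq:crude}
 u\le\eta_{k+1}+ML_k\qquad\text{on }\partial D_{k+1}.
\end{equation}

Now let $z=r_{k+1}\zeta$ with $\zeta\in Q\setminus X$. Choose $t'\in J_Q\cap G_{k+1}$, or $t'=t$ if $Z_Q=\emptyset$. Then $Z_Q\subset Z_{k+1}(t')$. Each $\la\in Z_k(t)\setminus Z_Q$ has $|1-\bar\la z|\ge c\,\delta_{k+1}^{3/2}$, and so
\[
 1-\rho(z,\la)^2\le C\ell_{k+1}\delta_{k+1}^{-3}d(\la)=C\delta_{k+1}d(\la).
\]
By (P2) it follows that $\phi_{k,t}(z)\le\phi^-_{k+1,t'}(z)+C\delta_{k+1}L_k$. Write $\Phi_t=\Phi_{t'}+(\Phi_t-\Phi_{t'})$. Estimate the first term by \eqref{eq:circle}, and the second by \eqref{eq:diff2}, (P2) and \eqref{eq:eps}. This gives
\[
 e^{u(z)}\le\exp(\eta_{k+1}+C\delta_{k+1}L_k)+\delta_k^{\alpha/4}\delta_k^{-\alpha/8},
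\]
and therefore
\begin{equation}\label{eq:fine}
 u\le\eta_{k+1}+C\delta_{k+1}L_k+\delta_k^{\alpha/8}\qquad\text{on }\partial D_{k+1}\setminus r_{k+1}X .
\end{equation}

\medskip\noindent\emph{Step 3: the interior.}
In $D_{k+1}$ the function $u$ is upper semicontinuous and bounded above. It is subharmonic outside the discs $\Delta_\la=\{z:\rho(z,\la)\le e^{-L_k}\}$, $\la\in Z_k(t)$.

Let $z\in\Delta_\la\cap D_{k+1}$. Since $t(\la)\in J$, \eqref{eq:good} gives $|\Phi_t(\la)|\le\delta_k^{\alpha/2}$. By the Schwarz lemma, $|\Phi_t(z)|\le3\delta_k^{\alpha/2}$. Moreover $d(\la)\ge\ell_{k+1}/2$, and $\la$ has class at most $k$. So Harnack's inequality and \eqref{eq:H} give
\[
 c_1V_{k+1}(z)\le H_{k+1}(z)\le2H_{k+1}(\la)\le2L_{k+1}\le32L_k .
\]
By (P2) and \eqref{eq:eps}, $u(z)\le\log3-\frac{3\alpha}8\log(1/\delta_k)<0$.

Consequently $\max(u,0)$ is subharmonic in all of $D_{k+1}$. The harmonic measure of $r_{k+1}X$ in $D_{k+1}$, at a point of $\overline{D_k}$, is at most $4m(X)/\ell_k\le16\delta_k^3$. So \eqref{eq:crude} and \eqref{eq:fine} yield, on $\overline{D_k}$,
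\[
 u\le\eta_{k+1}+C\delta_{k+1}L_k+\delta_k^{\alpha/8}+16ML_k\delta_k^3\le\eta_k,
\]
provided $k_0$ is large enough. This proves \eqref{eq:claim}, and with it Proposition~\ref{prop:finite} and Theorem~\ref{thm:main}.\qed

\appendix
\section{An auxiliary potential estimate}

\begin{lemma}\label{lem:app}
Let $0<\ell<1$ and $L=\log(e/\ell)$. Suppose a finite set $Z$ satisfies \eqref{eq:A1}, and $\sigma(Z\cap S(Q))\le2AL|Q|$ for all dyadic arcs with $|Q|\ge\ell$. Then, with an absolute constant $C$,
\[
 \sum_{\la\in Z}\min\Bigl(\log\frac1{\rho(z,\la)},L\Bigr)\le CL\qquad\text{whenever }d(z)\ge\ell .
\]
\end{lemma}

\begin{proof}
For $n\ge0$, the points with $|1-\bar\la z|\le2^nd(z)$ lie in a bounded number of dyadic boxes with sides between $\ell$ and $C2^nd(z)$. Their Blaschke sum is thus at most $CL2^nd(z)$. Summing over $n$,
\[
 \sum_{\la\in Z}\bigl(1-\rho(z,\la)^2\bigr)\le\sum_{\la\in Z}\frac{4d(z)d(\la)}{|1-\bar\la z|^2}\le CL .
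\]
This controls the terms with $\rho\ge1/2$, for which $\log(1/\rho)\le1-\rho^2$. It also shows that there are at most $CL$ other terms.

The corresponding points lie in a bounded number of sets $T(Q)$, each with $|Q|\ge c\ell$. In one such set, let $\la$ be the point of $Z$ closest to $z$ in the metric $\rho$. It contributes at most $L$. Every other point $\mu\in Z\cap T(Q)$ has $\rho(z,\mu)\ge\rho(\la,\mu)/2$. By \eqref{eq:A1}, those with $\rho(z,\mu)<1/2$ together contribute at most $\log(2/|Q|)+CL\log2\le CL$.
\end{proof}

\end{document}
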